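\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{Counting entourage covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Plaut gave an explicit bound for the number of entourage covers of size at least $\varepsilon$ of a compact geodesic space. We give a short, self-contained proof of a stronger statement: if a compact connected metric space, geodesic or not, is covered by $m$ balls of radius $\varepsilon/2$, then the number is at most $2^{m^{3m}}$. The proof shows that each cover is determined by a set of words of length $3m$ in these balls. We also give a short proof of Plaut's characterization of the entourage covers of compact manifolds of dimension at least $3$.
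\end{abstract}

\section{Introduction}

In 2004, Sormani-Wei (\cite{SW}) introduced the Covering Spectrum of a compact geodesic space, which records the scales at which a certain one-parameter family of covering spaces changes. Plaut-Wilkins (\cite{PW1}, \cite{PW2}) obtained the same family from the discrete homotopy theory of Berestovskii-Plaut (\cite{BP}). In 2018, Plaut (\cite{P}) enlarged the family to the class of \emph{entourage covers} and used it to define the Extended Covering Spectrum (ECS). That definition rests on a finiteness theorem, Theorem 1 of \cite{P}, and our main purpose is to give a simpler proof of it.

Throughout, $X$ is a compact connected metric space. An \emph{entourage} is a symmetric neighborhood $E$ of the diagonal in $X\times X$, for example $E_\varepsilon:=\{(x,y):d(x,y)<\varepsilon\}$. We write $B(x,E):=\{y:(x,y)\in E\}$, and measure the size of $E$ by $\sigma(E):=\sup\{\varepsilon:E_\varepsilon\subset E\}$. An \emph{$E$-chain} is a finite sequence $\{x_0,\dots,x_n\}$ whose $n$ \emph{steps} $(x_{t-1},x_t)$ belong to $E$. Using $E$-chains in place of paths, one builds a covering map $\phi_E:X_E\to X$, which we recall in Section 2.

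Following \cite{P}, we call $E$ \emph{chained} if it lies in the closure of its interior and, for every $(x,y)\in E$ and every entourage $D$, some $D$-chain in $B(x,E)\cap B(y,E)$ runs from $x$ to $y$. The \emph{entourage covers} are the maps $\phi_E$ with $E$ chained. Let $NC(\varepsilon)$ be the number of equivalence classes of entourage covers $\phi_E$ with $\sigma(E)\geq\varepsilon$, and let $C(X,r)$ be the least number of open $r$-balls that cover $X$.

\begin{theorem}\label{main}
Let $X$ be a compact connected metric space, $\varepsilon>0$, and $m:=C(X,\frac{\varepsilon}{2})$. Then
\[
NC(\varepsilon)\leq 2^{m^{3m}}.
\]
\end{theorem}

Since $m\leq C(X,\frac{\varepsilon}{4})$, this contains Plaut's theorem, which states for compact geodesic spaces that
\[
NC(\varepsilon)\leq 2^{C(X,\frac{\varepsilon}{4})^{40C(X,\frac{\varepsilon}{2})}}.
\]
ECS is the set of points at which the non-increasing, integer-valued function $NC$ jumps. So we also obtain the following, which in \cite{P} is deduced for Peano continua from the Bing-Moise Theorem.

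\begin{corollary}
For every compact connected metric space, ECS is discrete in $(0,\infty)$.
\end{corollary}

The only earlier proof of the finiteness theorem that we know is the one in \cite{P}. It presents $X_E$ as a quotient of $X_{E_\varepsilon}$, and decomposes homotopies to find normal generators for the kernel of the map between the deck groups. It then bounds the lengths of these generators, including the chains that attach them to the basepoint. Finally it invokes an estimate of Plaut-Wilkins for the number of short group elements (\cite{PW1}, Theorem 3, part 2), whose proof uses geodesic midpoints and a cover by $\frac{\varepsilon}{4}$-balls.

We keep two ideas from that argument. One, due to Plaut, is to refine the sides of a triangle by chains with as few steps as possible. The other, due to Plaut-Wilkins, is to count loops by the sequences of balls they visit. The simplification comes from two changes. First, we assign an open set to each \emph{step} of a chain instead of each point. One open cover then does both jobs, with no estimate of lengths or distances. Second, we write down the equivalence between two covers directly, so kernels, generators and quotient actions are not needed. No result of \cite{P} or \cite{PW1} is assumed.

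The same tools give the other main covering space results of \cite{P} (Theorems 5 and 8 and Corollary 9 there). Manifolds are connected and may have boundary.

\begin{theorem}\label{necessary}
Every entourage cover of a semi-locally simply connected Peano continuum $X$ corresponds to the normal closure of a finite subset of $\pi_1(X)$.
\end{theorem}

\begin{theorem}\label{sufficient}
Let $M$ be a compact smooth manifold with $\dim M\geq3$, and let $G$ be the normal closure of a finite subset of $\pi_1(M)$. Then for some Riemannian metric and some $\varepsilon>0$, the cover $\phi_{E_\varepsilon}$ corresponds to $G$.
\end{theorem}

For a Riemannian metric, $E_\varepsilon$ is open, and it is chained because a path shorter than $\varepsilon$ stays within $\varepsilon$ of both its ends. Being a chained entourage depends only on the topology of $M$. Hence:

\begin{corollary}
The entourage covers of a compact smooth manifold $M$ with $\dim M\geq3$ are exactly the covers corresponding to normal closures of finite subsets of $\pi_1(M)$. Each comes from an open entourage.
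\end{corollary}

\begin{remark}
In \cite{P}, Theorem \ref{sufficient} is derived from the theory of essential circles and a theorem of de Smit-Gornet-Sutton on prescribing the lengths of shortest loops (\cite{GSS}, Theorem 2.9). We borrow from \cite{GSS} the idea of altering a metric near disjoint embedded circles, but a single conformal factor suffices here.
\end{remark}

We do not reprove the results of \cite{P} that compare the various spectra. Example \ref{circle} shows that one of them, the inclusion of the Entourage Spectrum in the Minimum Length Spectrum, fails with the definition given in the arXiv version of \cite{P}.

\section{Basic Constructions}

The definitions in this section come from \cite{BP}. We write $\alpha\ast\beta$ for the concatenation of two chains and $\overline{\alpha}$ for the reversal of $\alpha$. An \emph{$E$-triangle} is a triple of points $x,y,z$, not necessarily distinct, with $(x,y),(y,z),(x,z)\in E$. A \emph{basic move} on an $E$-chain replaces consecutive points $x,z$ by $x,y,z$, or the reverse, where $x,y,z$ is an $E$-triangle. As usual, we also identify $\{x,x\}$ with $\{x\}$.

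Two $E$-chains are \emph{$E$-homotopic}, written $\alpha\simeq_E\beta$, if they differ by finitely many basic moves. The classes $[\alpha]_E$ form a groupoid under concatenation, with inverses given by reversal. An $E$-loop is an $E$-chain that ends where it starts, and it is \emph{$E$-null} if it is $E$-homotopic to a one-point chain.

Fix a basepoint $p$. The space $X_E$ consists of the classes of $E$-chains starting at $p$, and $\phi_E$ sends a class to its endpoint. If $\alpha$ ends at $x$, a neighborhood basis at $[\alpha]_E$ is formed by the sets
\begin{equation}\label{nbhd}
\{[\alpha\ast\{x,y\}]_E:y\in V\},\qquad V\text{ open},\quad x\in V\subset B(x,E).
\end{equation}
With this topology $\phi_E$ is a covering map. The covers $\phi_E$ and $\phi_F$ are \emph{equivalent} if some homeomorphism $X_E\to X_F$ preserves endpoints.

The next lemma is the standard presentation of the edge-path groupoid of a Rips complex (compare \cite{BDLM}).

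\begin{lemma}[Substitution]\label{subst}
In a groupoid whose objects are the points of $X$, choose a morphism $\rho(x,y)$ from $x$ to $y$ for each $(x,y)\in E$. Suppose that $\rho(x,y)\rho(y,z)=\rho(x,z)$ for every $E$-triangle. Then the product $\rho(\alpha)$ over the steps of an $E$-chain $\alpha$ depends only on $[\alpha]_E$.
\end{lemma}

\begin{proof}
By hypothesis a basic move does not change the product. The triangle $x,x,x$ shows that $\rho(x,x)$ is an identity.
\end{proof}

\section{Itineraries and Refinement}

Fix an open cover $U_1,\dots,U_m$ of $X$, and let $D$ be the entourage $\bigcup_iU_i\times U_i$. We call $D$-chains \emph{fine}. An \emph{itinerary} of a fine chain $\{x_0,\dots,x_n\}$ is a word $(i_1,\dots,i_n)$ such that $x_{t-1},x_t\in U_{i_t}$ for every $t$. Every fine chain has at least one itinerary.

\begin{lemma}[Itinerary]\label{itin}
Let $E\supset D$ be an entourage. If two fine loops have a common itinerary and one is $E$-null, then so is the other.
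\end{lemma}

\begin{proof}
Call the loops $\lambda=\{x_0,\dots,x_n\}$ and $\mu=\{y_0,\dots,y_n\}$. The four points $x_{t-1},x_t,y_{t-1},y_t$ lie in $U_{i_t}$, so
\[
\{x_{t-1},x_t,y_t\}\simeq_E\{x_{t-1},y_t\}\simeq_E\{x_{t-1},y_{t-1},y_t\}.
\]
Applying this for $t=n,\dots,1$ gives $\lambda\ast\{x_0,y_0\}\simeq_E\{x_0,y_0\}\ast\mu$. Thus $[\lambda]_E$ and $[\mu]_E$ are conjugate.
\end{proof}

\begin{lemma}[Refinement]\label{refine}
Let $E\supset D$ be a chained entourage. For each $(x,y)\in E$ there is a fine chain $r(x,y)\simeq_E\{x,y\}$ with at most $m$ steps. When $(x,y)\in D$ we may, and do, take $r(x,y)=\{x,y\}$.
\end{lemma}

\begin{proof}
Since $E$ is chained, there are fine chains from $x$ to $y$ in $B(x,E)$. Choose one, $\{x_0,\dots,x_n\}$, with the fewest steps. If its itinerary had $i_s=i_t$ with $s<t$, we could omit $x_s,\dots,x_{t-1}$. So $n\leq m$. Since $(x,x_t)\in E$ for all $t$, deleting $x_1,\dots,x_{n-1}$ in that order is a sequence of basic moves ending at $\{x,y\}$.
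\end{proof}

Replacing each step by its refinement shows that every $E$-chain is $E$-homotopic to a fine chain. Also, for each $E$-triangle $x,y,z$, the fine loop
\begin{equation}\label{tri}
r(x,y)\ast r(y,z)\ast\overline{r(x,z)}
\end{equation}
is $E$-homotopic to $\{x,y,z,x\}$ and hence $E$-null. It has at most $3m$ steps, and by repeating its last point we may assume it has exactly $3m$.

\begin{definition}
The signature of an entourage $E\supset D$ is the set
\[
S(E)\subset\{1,\dots,m\}^{3m}
\]
of all itineraries of $E$-null fine loops with $3m$ steps.
\end{definition}

\begin{proposition}\label{compare}
If $E,F\supset D$ are chained entourages and $S(E)=S(F)$, then $\phi_E$ and $\phi_F$ are equivalent.
\end{proposition}

\begin{proof}
For every $E$-triangle, the loop (\ref{tri}) has an itinerary in $S(E)=S(F)$, so it is $F$-null by the Itinerary Lemma. Therefore $\rho(x,y):=[r(x,y)]_F$, defined for $(x,y)\in E$, satisfies the hypothesis of the Substitution Lemma. For a fine chain $\alpha$ we have $\rho(\alpha)=[\alpha]_F$. Hence $E$-homotopic fine chains are $F$-homotopic, and the converse holds by symmetry.

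Every point of $X_E$ or $X_F$ is represented by a fine chain. So the rule $[\alpha]_E\mapsto[\alpha]_F$, for $\alpha$ fine, defines a bijection $X_E\to X_F$ that preserves endpoints. If $\alpha$ is fine and ends at $x\in U_i$, then $\alpha\ast\{x,y\}$ is fine for all $y\in U_i$. The bijection therefore matches the neighborhoods (\ref{nbhd}) with $V\subset U_i$, and is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let the $U_i$ be open balls of radius $\frac{\varepsilon}{2}$. If $\sigma(E)\geq\varepsilon$, then $D\subset E_\varepsilon=\bigcup_{\delta<\varepsilon}E_\delta\subset E$. There are at most $2^{m^{3m}}$ signatures, and by Proposition \ref{compare} the signature determines the cover.
\end{proof}

\section{Curves and the Fundamental Group}

This section proves Theorems \ref{necessary} and \ref{sufficient}, so $X$ is now a Peano continuum. We say that a path loop, based anywhere, \emph{belongs to} a normal subgroup $H\subset\pi_1(X,p)$ if the conjugacy class it determines lies in $H$. Two paths $c,c'$ with the same endpoints are \emph{equal modulo $H$} if $c\ast\overline{c'}$ belongs to $H$. Paths modulo $H$ form a groupoid.

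Call a set $K$ \emph{$E$-bounded} if $K\times K\subset E$. By uniform continuity, any path $c$ can be cut into finitely many $E$-bounded arcs. The cut points, including the two ends, form an $E$-chain, which we call an \emph{$E$-subdivision} of $c$.

If $K$ is $E$-bounded and $\alpha$ ends at $x\in K$, then $y\mapsto[\alpha\ast\{x,y\}]_E$ is a section of $\phi_E$ over $K$. It is continuous by (\ref{nbhd}), since $\{x,y,y'\}\simeq_E\{x,y'\}$ for $y,y'\in K$. Lifting one arc at a time, we see that the lift of $c$ starting at $[\alpha]_E$ ends at $[\alpha\ast\beta]_E$, where $\beta$ is any $E$-subdivision of $c$. Consequently the classes in $\pi_1(X,p)$ that lift to loops form a normal subgroup $N_E$, and \emph{a path loop belongs to $N_E$ if and only if one, equivalently each, of its $E$-subdivisions is $E$-null}.

Suppose that $E$ is chained, and take the sets $U_i$ of Section 3 to be path connected and $E$-bounded. Every fine chain $\alpha$ is then an $E$-subdivision of a path $\widehat{\alpha}$, obtained by joining the ends of each step inside some $U_i$. As in \cite{PW1} and \cite{P}, we call $\widehat{\alpha}$ a \emph{stringing} of $\alpha$. Since fine chains represent all points of $X_E$, this space is path connected. Thus $\phi_E$ is the cover corresponding to $N_E$.

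\medskip

\begin{proof}[Proof of Theorem \ref{necessary}]
Let $E$ be chained. By compactness there is $\delta>0$ such that $E_\delta\subset E$ and every loop of diameter less than $\delta$ is null-homotopic in $X$. Take the $U_i$ path connected and of diameter less than $\frac{\delta}{2}$. (Such covers are a standard device; compare \cite{CC}.)

Two stringings of one step form a loop of diameter less than $\delta$, so the homotopy class of $\widehat{\alpha}$ depends only on $\alpha$. This class is unchanged by a basic move within one $U_i$. The proof of the Itinerary Lemma uses only such moves, so fine loops with a common itinerary have freely homotopic stringings.

Let $H$ be the normal subgroup generated by the stringings of the $E$-null fine loops with $3m$ steps. Then $H\subset N_E$, and $H$ is the normal closure of at most $m^{3m}$ elements. For $(x,y)\in E$, let $\rho(x,y)$ be a stringing of $r(x,y)$, taken modulo $H$. The stringing of each loop (\ref{tri}) belongs to $H$, so the Substitution Lemma applies. It shows that $\widehat{\lambda}$ belongs to $H$ for every $E$-null fine loop $\lambda$.

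Finally, cut any path loop in $N_E$ into arcs that each lie in some $U_i$. This exhibits it as a stringing of an $E$-null fine loop. Hence $N_E=H$.
\end{proof}

The next lemma is known (see \cite{PW1}, \cite{PW2}, \cite{V}); we include its proof.

\begin{lemma}\label{short}
In a compact Riemannian manifold, $N_{E_\varepsilon}$ is the normal subgroup $H$ generated by the piecewise smooth loops of length less than $3\varepsilon$.
\end{lemma}

\begin{proof}
Such a loop can be cut into three arcs shorter than $\varepsilon$. It therefore has an $E_\varepsilon$-subdivision $\{x,y,z,x\}$, which is $E_\varepsilon$-null. So $H\subset N_{E_\varepsilon}$.

For $(x,y)\in E_\varepsilon$, let $\rho(x,y)$ be a piecewise smooth path from $x$ to $y$ shorter than $\varepsilon$, taken modulo $H$. Any two such paths are equal modulo $H$, and the three sides of a triangle form a loop belonging to $H$. So the Substitution Lemma applies. Represent an element of $N_{E_\varepsilon}$ by a piecewise smooth loop $c$, and cut $c$ into arcs shorter than $\varepsilon$. The resulting subdivision $\lambda$ is $E_\varepsilon$-null, and $c$ equals $\rho(\lambda)$ modulo $H$. Hence $c$ belongs to $H$.
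\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Since $\dim M\geq3$, general position provides disjoint smoothly embedded circles $\gamma_1,\dots,\gamma_k$ in the interior of $M$ whose classes normally generate $G$. Fix a Riemannian metric $h$, and let $T_j(s)$ be the open $s$-neighborhood of $\gamma_j$ for $h$. Choose $s>0$ so small that the sets $T_j(2s)$ are disjoint tubular neighborhoods and every loop of $h$-length less than $s$ is null-homotopic. Let $g:=f^2h$, where $f$ is smooth and positive, equals $1$ outside $\bigcup_jT_j(s)$, and is so small on the circles that each has $g$-length less than $s$.

Let $c$ be a piecewise smooth loop of $g$-length less than $s$. If $c$ misses every $T_j(s)$, then its $h$-length is less than $s$, and it is null-homotopic. If $c$ meets $T_j(s)$, then it stays in $T_j(2s)$, because $g=h$ on $T_j(2s)\setminus T_j(s)$ and crossing this shell takes length at least $s$. In that case $c$ is freely homotopic to a power of $\gamma_j$.

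Thus all these loops belong to $G$, and the $\gamma_j$ are among them. By Lemma \ref{short}, $G=N_{E_\varepsilon}$ for the metric $g$ and $\varepsilon=\frac{s}{3}$.
\end{proof}

\section{An Example}

Let $E$ be an open chained entourage with closure $\overline{E}$. In \cite{P}, an $E$-loop is called \emph{critical} if it is $\overline{E}$-null but not $E$-null. When such loops exist, $\psi(E)$ denotes the infimum of their lengths $\sum_td(x_{t-1},x_t)$. The numbers $\psi(E)$ form the Entourage Spectrum. Theorem 13 of \cite{P} asserts in part that they lie in the Minimum Length Spectrum, the set of lengths of closed curves that are shortest in their free homotopy classes. The difficulty is that one step of $E$ may stand for a curve longer than the distance between its ends.

\begin{example}\label{circle}
\normalfont
Let $X=\mathbb{R}/\mathbb{Z}$, whose Minimum Length Spectrum consists of integers. Consider the arcs $A_1=(0,0.6)$, $A_2=(0.6,0.8)$, $A_3=(0.8,1)$ and the open entourage
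\[
E:=E_{0.1}\cup\bigcup_iA_i\times A_i.
\]
Each $(x,y)\in E$ spans an $E$-bounded arc: the short arc if $d(x,y)<0.1$, and the subarc of $A_i$ if $x,y\in A_i$. The two rules agree when both apply. In particular, $E$ is chained. Let $w(x,y)$ be the signed length of this arc.

The sum of $w$ around an $E$-triangle is an integer. If two sides lie in $\bigcup_iA_i\times A_i$, then all three vertices lie in one $A_i$ and the sum is $0$. Otherwise its absolute value is less than $0.6+0.1+0.1$, and again it is $0$. So the sum of $w$ along a chain is invariant under $E$-homotopy.

For $0<a<0.05$, let $\lambda$ begin with the single step from $a$ to $0.6-a$. Let it then continue in the positive direction, by steps shorter than $0.1$, through $0.6$, $0.8$ and $0$ back to $a$. The sum of $w$ along $\lambda$ is $1$, so $\lambda$ is not $E$-null. The closures of the $A_i$ are $\overline{E}$-bounded, so
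\[
\lambda\simeq_{\overline{E}}\{a,\,0.6,\,0.8,\,0,\,a\}\simeq_{\overline{E}}\{a,\,0.6,\,0,\,a\}\simeq_{\overline{E}}\{a\}.
\]
Thus $\lambda$ is critical, and its length is $0.8+4a$. Loops of length less than $0.1$ are $E$-bounded, hence $E$-null. Therefore $0.1\leq\psi(E)\leq0.8$, and $\psi(E)$ is not an integer.
\end{example}

The example concerns lengths of chains only. It does not apply if $\psi(E)$ is defined by lengths of curves, and it has no bearing on the theorems above.

\end{document}
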